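\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\tto}{\rightsquigarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Quasistatic evolution of brittle thin films:\\
unbounded deformations, preexisting cracks\\ and non-interpenetration}
\author{Claude}
\date{Autonomous unpublished manuscript}

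\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that quasistatic crack growth in a thin elastic film
converges, as the thickness vanishes, to quasistatic crack growth in a membrane.
Babadjian obtained this for uniformly bounded deformations, without preexisting
cracks, and for energies with standard growth. Here no bound on the deformations
is assumed. Arbitrary preexisting cracks with bounded scaled energy are allowed;
they can lower the toughness of the membrane along a rectifiable set. The theorem
also holds in finite elasticity, with orientation-preserving and globally
injective deformations. The injectivity constraint leaves no trace in the limit.

\medskip\noindent{\bf MSC 2020:} 74K15, 74R10, 74B20, 49J45, 49Q20.
\end{abstract}

\section{Introduction}

In the variational theory of brittle fracture of Francfort and Marigo \cite{FM},
a crack never heals, the body minimizes its energy at each time among
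configurations with a larger crack, and the energy changes by the work of the
loads. Such evolutions were constructed in \cite{FL} for scalar problems, in
\cite{DMFT1,DMFT2} for quasiconvex energies with polynomial growth, and in
\cite{DML} for a confined body that cannot interpenetrate itself.

For a thin film with stored energy density $W$, the static limit is a membrane
with the density $\mathcal QW_0$ of Le Dret and Raoult \cite{LDR}; see
\cite{BF,B} for films with cracks. The constraint $\det\nabla u>0$ was included
in \cite{BB,AM} without cracks, and by Almi, Reggiani and Solombrino \cite{ARS}
with cracks. Melillo and Reggiani \cite{MR} recently added cohesive energies and
incompressibility. These constrained results are static, and they do not impose
global injectivity.

The evolution problem was treated by Babadjian \cite[Theorem 2.1]{B} under three
restrictions. The deformations are assumed to be bounded in $L^\infty$,
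uniformly in the thickness. There is no preexisting crack; otherwise the
convergence of the surface energy is left open \cite[Remark 5.4]{B}. Finally,
$W$ is finite with standard growth. We know of no later result on this evolution
problem that lifts any of them. Theorem \ref{main} lifts all three.
\begin{itemize}
\item No $L^\infty$ bound is assumed, and no confinement or coercive load takes
its place.
\item Any preexisting cracks with bounded scaled surface energy are allowed.
They converge to a density $\theta_0$ with values in $[0,1]$. The membrane has
toughness $1-\theta_0$, and the energy spent on new cracks converges. Every
density $\theta_0$ can occur, and the statement with unit toughness is false
(Remarks \ref{all} and \ref{counter}).
\item The film may be required to preserve orientation and to be injective
almost everywhere, which is the Ciarlet--Ne\v cas condition of \cite{GP2,DML}.
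Here even the static result, Corollary \ref{static}, appears to be new.
\end{itemize}

The main new construction removes the self-intersections of a membrane at
arbitrarily small cost. Where several sheets cross along a line, we cut tiny
holes in each of them and open the holes by radial cavitation maps as in
\cite{Ball}. The cavities are staggered, so that at most one sheet is present at
each point of the line. This has to be compatible with the jump transfer of
Francfort and Larsen \cite{FL}. We therefore carry it out on a surface with
overlapping flaps, which is independent of the thickness and carries all the
transferred deformations at once.

Several other ideas are borrowed. The function $1-\theta$ is a thin-film version
of the surface density whose zero set is the $\sigma$-limit of Giacomini and
Ponsiglione \cite{GP}; see \cite{CF} for a related notion in cohesive fracture.
Compactness up to piecewise translations comes from \cite{FS,F,CC}. The
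multiplicative treatment of boundary data follows \cite{FMi,DML}, and the
general scheme of the limit passage is that of \cite{DMFT1,B,MRS}.

We do not address the existence of exact evolutions at fixed thickness. The
theorem applies to them whenever they exist. It also applies to time-discrete
approximations, which always exist (Proposition \ref{scheme}). Incompressible
materials are not covered.

\medskip
Throughout, $1<p<\infty$, and $S(u)$ is the jump set of $u$. For
$U\subset\R^d$, the spaces $SBV^p(U)$ and $GSBV^p(U)$ consist of the $SBV$ and
$GSBV$ maps with $\nabla u\in L^p$ and $\Hc^{d-1}(S(u))<\infty$. They are vector
spaces; see \cite{AFP} and \cite[Section 2]{DMFT1}. Deformations take values in
$\R^3$. Rectifiable means countably rectifiable, and relations between
rectifiable sets or densities hold up to $\Hc^{d-1}$-null sets. A piecewise
affine map has finitely many polygonal pieces and need not be continuous.

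We use Ambrosio's theorems \cite[Theorems 4.7, 4.8 and 5.29]{AFP} in the
following form. If $U$ is bounded and
$\|w_n\|_\infty+\|\nabla w_n\|_p+\Hc^{d-1}(S(w_n))$ is bounded for some
$w_n\in SBV^p(U)$, then a subsequence converges in $L^1$ to some
$w\in SBV^p(U)$, with $\nabla w_n\rightharpoonup\nabla w$ in $L^p$. Along it,
\begin{equation}\label{amb}
\int_B\Psi(\nabla w)\,dx\le\liminf_n\int_B\Psi(\nabla w_n)\,dx
\end{equation}
for every Borel set $B\subset U$ and every quasiconvex $\Psi$ with
$0\le\Psi(F)\le C(1+|F|^p)$.

\section{Formulation of the problem}

\subsection{The physical configuration}

{\bf Reference configuration:} Let $\om\subset\R^2$ be a bounded open set with
Lipschitz boundary, let $I=(-\frac12,\frac12)$, and let $\e_n\to0$ in $(0,1]$.
The film occupies $\om\times\e_nI$ and has toughness $1$. Its energy density
$W:\R^{3\times3}\to[0,\infty]$ satisfies $W(F)\ge\beta^{-1}|F|^p-\beta$ for some
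$\beta>0$. A deformation $G_n(t)$, $t\in[0,T]$, is prescribed on the lateral
boundary, and the two faces are free. We work in either of the following
settings. Neither requires $W$ to be quasiconvex.

\medskip\noindent{\bf (A) Standard growth:} $W$ is finite, of class $C^1$, and
$|\partial W(F)|\le\beta(1+|F|^{p-1})$. The data $G_n$ satisfy \eqref{data}
below. Every $GSBV^p$ deformation is called \emph{admissible}.

\medskip\noindent{\bf (B) Finite elasticity:} $W(F)=\infty$ if $\det F\le0$, and
$W$ is finite and $C^1$ on $\{\det F>0\}$. Moreover $W(F)\le\beta(1+|F|^p)$
whenever $\det F=1$. The Kirchhoff stress $K(F)=\partial W(F)F^T$ satisfies
\begin{equation}\label{kirch}
\begin{gathered}
|K(F)|\le\beta(1+W(F)),\\
|W((\Id+G)F)-W(F)-K(F):G|\le|G|\,\varrho(|G|)\,(1+W(F))
\end{gathered}
\end{equation}
for $\det F>0$ and $|G|\le\frac12$, where $\varrho$ is bounded and
$\varrho(0^+)=0$. The data are $G_n(t)=\psi_t$, where
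$\psi\in C^2([0,T]\times\R^3;\R^3)$ and each $\psi_t$ is a diffeomorphism of
$\R^3$ equal to the identity outside a fixed ball. We put
$V_t=\dot\psi_t\circ\psi_t^{-1}$. A $GSBV^p$ deformation is \emph{admissible} if
it has finite energy and is injective outside a null set.

\medskip
Estimates of the type \eqref{kirch} are standard \cite{FMi,DML}. Setting (B)
includes
\[
W(F)=a_1|F|^p+a_2|\mathrm{cof}\,F|^{p/2}+a_3(\det F)^{r}+a_4(\det F)^{-s}
\]
with $a_1,r,s>0$ and $a_2,a_3,a_4\ge0$.

\subsection{The rescaled configuration}

Let $\Om=\om\times I$, write $x=(x_\alpha,x_3)$, and put
$g_n(t,x)=G_n(t,x_\alpha,\e_nx_3)$. Functions on $\om$ are identified with
functions on $\Om$ independent of $x_3$. In case (A) we assume, as in \cite{B},
\begin{equation}\label{data}
g_n\to g\ \text{ in }W^{1,1}(0,T;W^{1,p}(\Om)),\qquad
\e_n^{-1}\nabla_3g_n\to H\ \text{ in }W^{1,1}(0,T;L^p(\Om)).
\end{equation}
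In case (B) we put $g(t,x_\alpha)=\psi_t(x_\alpha,0)$.

\medskip\noindent{\bf Energies:} A \emph{crack} is a rectifiable set
$\G\subset\overline\om\times I$ with $\Hc^2(\G)<\infty$. With
$\nabla_nv=(\nabla_\alpha v\,|\,\e_n^{-1}\nabla_3v)$, the energies per unit
thickness are
\[
\Wc_n(v)=\int_\Om W(\nabla_nv)\,dx,\qquad
\Sc_n(\G)=\int_\G|(\nu_\alpha,\e_n^{-1}\nu_3)|\,d\Hc^2 .
\]
For $z$ defined on $\Om$ or $\om$, let $J(z)$ be the jump set of its extension
by zero to $\R^2\times I$ or $\R^2$. Thus $J(v-g_n(t))$ consists of $S(v)$ and
of the part of the lateral boundary where $v$ violates the boundary condition.

Let $W_0(\xi)=\inf_{b\in\R^3}W(\xi|b)$ for $\xi\in\R^{3\times2}$. Let
$f=\mathcal QW_0$ be the largest real-valued quasiconvex function below $W_0$,
and put $\Wc(v)=\int_\om f(\nabla v)\,dx_\alpha$. The powers of the boundary
loads are
\[
\begin{array}{lll}
\text{(A)}&\displaystyle\Pc_n(t,v)=\int_\Om\partial W(\nabla_nv):\nabla_n\dot g_n(t),
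&\displaystyle\Pc(t,v)=\int_\om\partial f(\nabla v):\nabla\dot g(t),\\[3mm]
\text{(B)}&\displaystyle\Pc_n(t,v)=\int_\Om K(\nabla_nv):(\nabla V_t)(v),
&\displaystyle\Pc(t,v)=\int_\om K_0(\nabla v):(\nabla V_t)(v).
\end{array}
\]
Here $K_0(\xi)$ is the differential at $G=0$ of $G\mapsto f((\Id+G)\xi)$. Lemma
\ref{relax} shows that these objects exist.

\medskip\noindent{\bf Quasistatic evolutions:} We allow errors that vanish with
the thickness.

\begin{defi}
An \emph{asymptotic evolution} is a sequence of maps
$t\mapsto(u_n(t),\G_n(t))$, with $u_n(t)\in GSBV^p(\Om)$ and $\G_n(t)$ a crack,
such that for some $\delta_n\to0$ and all $t\in[0,T]$:
\begin{itemize}
\item[(E1)] $\G_n(t)$ increases with $t$, $J(u_n(t)-g_n(t))\subset\G_n(t)$, and
$\sup_n\Sc_n(\G_n(0))<\infty$;
\item[(E2)] $\Wc_n(u_n(t))\le\Wc_n(v)+\Sc_n(J(v-g_n(t))\setminus\G_n(t))+\delta_n$
for every admissible $v$;
\item[(E3)] $P_n(s):=\Pc_n(s,u_n(s))$ is measurable, and
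\[
\Wc_n(u_n(t))+\Sc_n(\G_n(t)\setminus\G_n(0))\le\Wc_n(u_n(0))+\int_0^tP_n\,ds+\delta_n.
\]
\end{itemize}
\end{defi}

Exact evolutions have $\delta_n=0$ and equality in (E3). In case (B) the
definition covers evolutions both with and without the injectivity constraint.

\begin{defi}
Let $\kappa:\overline\om\to[0,1]$ be a Borel function. A \emph{membrane
evolution with toughness $\kappa$} is a map $t\mapsto(u(t),\gamma(t))$, with
$u(t)\in GSBV^p(\om)$ and $\gamma(t)\subset\overline\om$ rectifiable of finite
length, such that for all $t$:
\begin{itemize}
\item[(i)] $\gamma(t)$ increases with $t$, and $J(u(t)-g(t))\subset\gamma(t)$;
\item[(ii)] $\Wc(u(t))\le\Wc(v)+\int_{J(v-g(t))\setminus\gamma(t)}\kappa\,d\Hc^1$
for every $v\in GSBV^p(\om)$;
\item[(iii)] $s\mapsto\Pc(s,u(s))$ is integrable, and
\[
\Wc(u(t))+\int_{\gamma(t)\setminus\gamma(0)}\kappa\,d\Hc^1
=\Wc(u(0))+\int_0^t\Pc(s,u(s))\,ds .
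\]
\end{itemize}
\end{defi}

A detached piece of the film can drift to infinity at no cost, and the notion of
convergence has to allow for this. Given $u:\om\to\R^3$, we write $u_n\tto u$ if
there are a measurable partition $(\om_j)_{j\ge0}$ of $\om$, with empty pieces
allowed, and vectors $a_n^j\in\R^3$ such that
\[
a_n^0=0,\qquad|a_n^i-a_n^j|\to\infty\ \ (i\ne j),\qquad
u_n-a_n^j\to u\ \text{ in measure on }\om_j\times I .
\]
If $(u_n)$ is bounded in $L^1$, this is convergence in measure. A \emph{cluster
point} is a limit of a subsequence in this sense. Finally, a \emph{crack
density} is a Borel function $\theta:\overline\om\to[0,1]$ such that
$\{\theta>0\}$ is rectifiable and $\int\theta\,d\Hc^1<\infty$.

\begin{thm}\label{main}
Assume {\rm(A)} or {\rm(B)}, and let $(u_n,\G_n)$ be an asymptotic evolution.
There are a subsequence independent of $t$, a crack density $\theta_0$, and sets
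$\gamma(t)$ with $\gamma(0)=\{\theta_0=1\}$, such that the following hold with
$\kappa=1-\theta_0$.
\begin{itemize}
\item[\rm(a)] For every $t$, $\G_n(t)\to\max\{\theta_0,1_{\gamma(t)}\}$ in the
sense of Definition \ref{conv}.
\item[\rm(b)] For every $t$, the sequence $(u_n(t))$ has cluster points. For any
choice of cluster points $u(t)$, the pair $(u,\gamma)$ is a membrane evolution
with toughness $\kappa$.
\item[\rm(c)] $P_n\to\Pc(\cdot,u(\cdot))$ in $L^1(0,T)$, and for every $t$
\[
\Wc_n(u_n(t))\to\Wc(u(t)),\qquad
\Sc_n(\G_n(t)\setminus\G_n(0))\to\int_{\gamma(t)\setminus\gamma(0)}\kappa\,d\Hc^1 .
\]
\item[\rm(d)] Suppose that there is no preexisting crack, in the sense that for
all admissible $v$
\begin{equation}\label{init}
\Wc_n(u_n(0))+\Sc_n(\G_n(0))\le\Wc_n(v)+\Sc_n(J(v-g_n(0)))+\delta_n .
\end{equation}
Then $\theta_0=1_{\gamma(0)}$, so $(u,\gamma)$ is a membrane evolution with
toughness $1$. Moreover $\gamma(0)=J(u(0)-g(0))$, the map $u(0)$ minimizes
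$\Wc(v)+\Hc^1(J(v-g(0)))$, and $\Sc_n(\G_n(t))\to\Hc^1(\gamma(t))$ for every $t$.
\end{itemize}
\end{thm}

Case (A) with \eqref{init} contains \cite[Theorem 2.1]{B}; see Remark
\ref{compare}. The factors $2$ in \cite{B} come from the choice $I=(-1,1)$.

\section{A few tools}

\subsection{Convergence of cracks}

Given $x\in\R^2$ and a unit vector $\nu$, we describe a point $x'$ by
$s=(x'-x)\cdot\nu^\perp$ and $\tau=(x'-x)\cdot\nu$. Put
$R(x,\nu,r,h)=\{|s|<r,\ |\tau|<h\}$. A \emph{separator} for this rectangle $R$
is a set $A$ of finite perimeter in the slab $\{|s|<r\}\times I$ that contains
$\{\tau>h\}$, misses $\{\tau<-h\}$, and whose reduced boundary $\partial^*A$ in
the slab lies in $\overline\om\times I$. Given cracks $\G_n$, let
\begin{gather*}
m_n(R)=\inf\{\Sc_n(\partial^*A\setminus\G_n):A\text{ is a separator for }R\}\in[0,\infty],\\
\kappa^+(x,\nu)=\lim_{\eta\to0}\,\liminf_{r\to0}\,\frac1{2r}\limsup_n m_n(R(x,\nu,r,\eta r)).
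\end{gather*}
The limit in $\eta$ is a supremum, since $m_n$ is nonincreasing in $h$. Define
$\kappa^-$ in the same way with $\liminf_n$. Both functions are even in $\nu$.

\begin{defi}\label{conv}
Let $\theta$ be a crack density. We write $\G_n\to\theta$ if
$\sup_n\Sc_n(\G_n)<\infty$ and, for every rectifiable $M\subset\overline\om$,
\[
\kappa^+(x,\nu_M(x))=\kappa^-(x,\nu_M(x))=1-\theta(x)\quad\text{for $\Hc^1$-a.e. }x\in M.
\]
\end{defi}

This convergence passes to subsequences.

\begin{prop}\label{helly}
{\rm(i)} If $\G_n\subset\G_n'$, $\G_n\to\theta$ and $\G'_n\to\theta'$, then
$\theta\le\theta'$ and
\[
\int(\theta'-\theta)\,d\Hc^1\le\liminf_n\Sc_n(\G_n'\setminus\G_n).
\]
{\rm(ii)} Empty cracks converge to $0$.

\noindent{\rm(iii)} If $\G_n(t)$ increases with $t$ and
$\sup_n\Sc_n(\G_n(T))<\infty$, then there is one subsequence along which
$\G_n(t)$ converges for every $t\in[0,T]$.
\end{prop}

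\begin{proof}
(i) Take a subsequence realizing the lower limit, along which the measures
$\mu_n(B)=\Sc_n((\G_n'\setminus\G_n)\cap(B\times I))$ converge weakly$^*$ to
$\mu$. With primes referring to $\G_n'$, we have
$m_n'(R)\le m_n(R)\le m_n'(R)+\mu_n(\overline R)$. Hence
\begin{equation}\label{comp}
\kappa'^+(x,\nu)\le\kappa^+(x,\nu)\le\kappa'^+(x,\nu)+\limsup_{r\to0}\frac{\mu(B_r(x))}{2r}.
\end{equation}
On a rectifiable set $M$ of finite length, the last term is a.e.\ the density of
$\mu$ with respect to $\Hc^1$ restricted to $M$. Its integral over $M$ is
therefore at most $\mu(\R^2)$. Exhausting $\{\theta+\theta'>0\}$ by such sets
gives (i).

(ii) Slicing in the direction $\nu$ gives $m_n(R)\ge2r$. If $x\in\om$ and $r$ is
small, the separator $\{\tau>0\}$ costs $2r$. At a.e.\ $x\in\partial\om$, with
$\nu$ the outer normal, $(\partial\om\cap R)\times I$ bounds a separator of cost
$2r+o(r)$.

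(iii) Write $R'\prec R$ if $\nu\cdot\nu'>0$ and the parallelogram
$\{|s'|\le r',|\tau|\le h\}$ is contained in $\{|s|<r,|\tau'|<h'\}$. Restrict a
separator for $R$ to this parallelogram, and extend it to be full above and empty
below. The result is a separator for $R'$, so $m_n(R')\le m_n(R)$. The relation
$\prec$ is open in the parameters of the two rectangles. It holds when $x'=x$,
$\nu'=\nu$, $r'<r$ and $h'>h$.

Fix a countable dense family $\mathcal R$ of rectangles. Each $m_n(R)$ is
monotone in $t$. By Helly's theorem we may assume that $m_n(R)\to m(R)$ in
$[0,\infty]$ for all $R\in\mathcal R$ and all $t$. Fix $t$. The function
$\overline m(R')=\inf\{m(R):R\in\mathcal R,\ R'\prec R\}$ is upper
semicontinuous in the parameters and nonincreasing in $h'$. For $r'<r$ and
$h'>h$, omitting $x$ and $\nu$,
\[
\overline m(R(r',h'))\le\liminf_nm_n(R(r,h))\le\limsup_nm_n(R(r,h))\le\overline m(R(r,h)).
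\]
Thus $\kappa^+=\kappa^-$ everywhere. Both can be computed from $\overline m$, so
they are Borel functions. They do not change along further subsequences, so
\eqref{comp} applies to the pair $\emptyset\subset\G_n(t)$. By (ii), for every
rectifiable $M\subset\overline\om$ we obtain $\kappa^+(x,\nu_M)\le1$ a.e.\ on $M$
and
\[
\int_M(1-\kappa^+(x,\nu_M))\,d\Hc^1\le\sup_n\Sc_n(\G_n(T)).
\]
The union $M_*$ of a maximizing sequence of sets maximizes this integral. The
integrand then vanishes a.e.\ on $M\setminus M_*$ for every $M$. Take
$\theta=1-\kappa^+(\cdot,\nu_{M_*})$ on $M_*$ and $\theta=0$ elsewhere.
\end{proof}

\begin{lemma}\label{jump}
Let $\G_n\to\theta$. Let $w_n\in SBV^p(\Om;\R)$ satisfy $J(w_n)\subset\G_n$ and
$\sup_n(\|w_n\|_\infty+\|\nabla_nw_n\|_p)<\infty$. If $w_n\to w$ in $L^1$, then
$w\in SBV^p(\om;\R)$ and $J(w)\subset\{\theta=1\}$.
\end{lemma}

\begin{proof}
Extend all functions by zero. The first claim follows from Ambrosio's theorem
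and $|D_3w_n|(\Om)\le C\e_n$. We may assume that
$|\nabla_nw_n|\rightharpoonup\lambda$ in $L^p$. Almost every $x\in J(w)$ is an
approximate jump point, with normal $\nu$ and values $w^+\ne w^-$, at which
$\int_{B_r(x)\times I}\lambda=o(r)$. If $x\in\partial\om$, we may also assume
that $\nu$ is the outer normal, so that $w^+=0$.

Fix $\eta$, and let $h=\eta r$ and $R=R(x,\nu,r,h)$. Put $\overline w=w^\pm$ on
$\{\pm\tau>0\}$. Choose a cut-off $\chi(\tau)$ with $\chi=1$ for $|\tau|\le h/2$,
$\chi=0$ for $|\tau|\ge h$, and $|\chi'|\le2/h$. Set
$\widetilde w_n=\chi w_n+(1-\chi)\overline w$. For small $r$ this function
vanishes on $(R\setminus\overline\om)\times I$. Hence
$\{(\widetilde w_n-w^-)/(w^+-w^-)>c\}$ is a separator for a.e.\ $c\in(0,1)$.
Since $\widetilde w_n$ jumps only on $\G_n$, the coarea formula on the
complement of $\G_n$ gives
\[
|w^+-w^-|\,m_n(R)\le\int_{R\times I}|\nabla_nw_n|+\frac2h\int_{R\times I}|w_n-\overline w| .
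\]
The limit in $n$ of the right-hand side is $o(r)$. Thus $\kappa^+(x,\nu)=0$.
\end{proof}

\subsection{Compactness without bounds}

\begin{lemma}\label{compact}
Fix $t$ and omit it. Let $\G_n\to\theta$, and let $u_n\in GSBV^p(\Om)$ satisfy
$J(u_n-g_n)\subset\G_n$ and $\sup_n\Wc_n(u_n)<\infty$. Then $(u_n)$ has a
cluster point. Every cluster point $u$, with partition $(\om_j)$, belongs to
$GSBV^p(\om)$ and satisfies
\[
J(u-g)\cup J(1_{\om\setminus\om_0})\subset\{\theta=1\}.
\]
\end{lemma}

\begin{proof}
Extend $z_n=u_n-g_n$ by zero. Slicing gives, for $w\in\R^3$,
\begin{equation}\label{slice}
\int\min\{1,|z_n(x+w)-z_n(x)|\}\,dx\le C(|w_\alpha|+\e_n|w_3|),
\end{equation}
where we integrate over the $x$ with $x,x+w\in\R^2\times I$. Let
$\Om'=\om'\times I$, where $\om'$ is an open disc containing $\overline\om$.
Regard $z_n(x)-z_n(x')$ as a map from $\Om'\times\Om'$ to the sphere
$\R^3\cup\{\infty\}$. By \eqref{slice} and the Riesz--Kolmogorov theorem, a
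subsequence converges a.e.\ to a map $d$ independent of $x_3$ and $x_3'$. By
Fatou's lemma, $\{d=\infty,\ |x_\alpha-x'_\alpha|<h\}$ has measure $O(h^3)$.
Dividing by $h^2$, we see that the points $x'$ with $d(\cdot,x')=\infty$ a.e.\
form a null set.

Thus, for a.e.\ $x'$, the set of $x$ for which $z_n(x)-z_n(x')$ converges in
$\R^3$ is a cylinder of positive measure, up to a null set. Outside it the
difference tends to infinity a.e. Two such sets coincide or are disjoint, so
there are countably many. By the symmetry of $\{d=\infty\}$ they cover almost all
of $\Om'$. Choose generating points $x^j$, with $x^0\in\Om'\setminus\Om$, and
put $a_n^j=z_n(x^j)$. This gives a cluster point.

Now let $u_n\tto u$ and $z=u-g$. We may assume that
$\nabla_\alpha z_n\rightharpoonup G$ in $L^p$. For $\phi\in C_c^1(\R^3)$ and each
$j$, apply Lemma \ref{jump} to
\begin{equation}\label{test}
w_n=\phi(z_n-a_n^j)-\phi(-a_n^j).
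\end{equation}
The limit is $w^0=\phi(z)1_{\om_0}-\phi(0)$ for $j=0$, and
$w^j=\phi(z)1_{\om_j}$ for $j\ge1$. We have
$\nabla w^j=1_{\om_j}\nabla\phi(z)G$ and $J(w^j)\subset\{\theta=1\}$, a set of
finite length. The partial sums of $\sum_jw^j$ are uniformly bounded, and their
singular derivatives are bounded by a fixed multiple of $\Hc^1$ on
$\{\theta=1\}$. Hence $\phi(z)-\phi(0)\in SBV^p(\om)$, its gradient is
$\nabla\phi(z)G$, and $J(\phi(z)-\phi(0))\subset\{\theta=1\}$. It follows that
$z\in GSBV^p(\om)$ and $J(z)\subset\{\theta=1\}$.

Replacing $a_n^j$ by $a_n^j-e_1$ for $j\ge1$ shows that
$u+e_11_{\om\setminus\om_0}$ is a cluster point too. Subtracting the two gives
the last inclusion.
\end{proof}

\subsection{The membrane energy}

Let $O=\{W_0<\infty\}$. This is $\R^{3\times2}$ in case (A), and the open dense
set of matrices of rank two in case (B). Parts (i) and (ii) below are variants of
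the relaxation results of \cite{BB,AM}. We give a proof because we need finitely
many affine pieces.

\begin{lemma}\label{relax}
{\rm(i)} The function $f$ exists, and
$\max\{0,\beta^{-1}|\xi|^p-\beta\}\le f(\xi)\le C(1+|\xi|^p)$.

\noindent{\rm(ii)} Let $\Delta$ be a triangle, $\xi\in O$ and $\delta>0$. There
are a continuous piecewise affine $\varphi$, vanishing near $\partial\Delta$,
and a map $b$, constant on each piece, such that $|\varphi|\le\delta$ and
$\int_\Delta W(\xi+\nabla\varphi|b)\le|\Delta|(f(\xi)+\delta)$.

\noindent{\rm(iii)} In case {\rm(A)}, $f$ is $C^1$. In case {\rm(B)},
$G\mapsto f((\Id+G)\xi)$ is differentiable at $0$ for every $\xi$.
\end{lemma}

\begin{proof}
On $O$ the function $W_0$ is upper semicontinuous, hence locally bounded. Let
$Q=(0,1)^2$. For $\xi\in O$ put
$\widetilde f(\xi)=\inf\int_QW_0(\xi+\nabla\varphi)$, where $\varphi$ is
continuous, piecewise affine and compactly supported in $Q$. Any polygon can be
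filled with small squares up to a small area. So the same average can be
approached on any polygon, with $\varphi$ uniformly small. Doing this on each
piece of a test function gives
\begin{equation}\label{qc}
\widetilde f(\xi)\le\int_Q\widetilde f(\xi+\nabla\varphi)
\end{equation}
whenever $\xi$ and all values of $\xi+\nabla\varphi$ lie in $O$.

Test \eqref{qc} with $\varphi=a\min\{\sigma(x\cdot\nu),\delta d(x)\}$. Here
$\sigma\ge0$ is a fine sawtooth function, $\delta$ is small, and $d$ is the
distance to the complement of a slightly smaller square. This shows that
$\widetilde f$ is convex on rank-one segments in $O$. It is therefore continuous
on $O$.

We claim that $\widetilde f\le C(1+|\xi|^p)$. This is clear in case (A). In case
(B), write $\xi=s_1a_1\otimes\nu_1+s_2a_2\otimes\nu_2$ with $s_i>0$ and
orthonormal bases $(a_1,a_2,a_3)$, $(\nu_1,\nu_2)$. The segment joining
$\xi\pm a_3\otimes\nu_1$ lies in $O$, and its endpoints have singular values
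$(1+s_1^2)^{1/2}$ and $s_2$. Split each endpoint in the same way in the direction
$\nu_2$. We obtain four matrices $\xi'$ with $|\xi'|^2=|\xi|^2+2$, whose columns
have a cross product $c$ with $|c|\ge1$. Since $\det(\xi'\,|\,c/|c|^2)=1$, the
claim follows.

Extend $\widetilde f$ to all matrices by taking upper limits from $O$. For fixed
$\varphi$, the $\xi$ allowed in \eqref{qc} are dense in $O$. By continuity on
$O$, every upper limit is attained along such matrices, so \eqref{qc} holds for
all $\xi$. The extension is thus rank-one convex, hence continuous, hence
quasiconvex. It lies below $W_0$. Any real-valued quasiconvex minorant of $W_0$
lies below $\widetilde f$ on $O$, and so everywhere. Therefore $f=\widetilde f$,
which proves (i) and (ii).

Part (iii) in case (A) is \cite[Proposition 4.7]{B}. In case (B) we argue as in
\cite{BKK}. Choose $\xi_k\in O$ tending to $\xi$, and fields
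$F_k=(\xi_k+\nabla\varphi_k|b_k)$ with $\int_QW(F_k)\to f(\xi)$. By
\eqref{kirch} we may assume that $\int_QK(F_k)\to K_*$. Quasiconvexity gives
$f((\Id+G)\xi_k)\le\int_QW((\Id+G)F_k)$, so \eqref{kirch} yields
\[
\Lambda(G):=f((\Id+G)\xi)-f(\xi)-K_*:G\le o(|G|).
\]
The function $\Lambda$ is convex in each entry of $G$. Its average over the
$2^9$ sign changes of the entries is thus at least $\Lambda(0)=0$. Hence
$\Lambda(G)\ge-o(|G|)$ as well.
\end{proof}

By rank-one convexity and (i),
$|f(\xi)-f(\xi')|\le C(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'|$. This justifies the
differentiations of $\Wc$ under the integral sign below.

\begin{lemma}\label{lsc}
Let $v_n\in GSBV^p(\Om)$ with $\sup_n\Hc^2(S(v_n))<\infty$, and let
$v_n\tto v\in GSBV^p(\om)$. Then $\Wc(v)\le\liminf_n\Wc_n(v_n)$.
\end{lemma}

\begin{proof}
We may assume that the lower limit is a finite limit and that the convergence
holds a.e. Let $\phi\in C_c^1(\R^3;\R^3)$ be the identity on the ball of radius
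$k+1$. Let $B$ be the subset of $\om_j\times I$ where $|v_n-a_n^j|\le k$ for all
$n\ge k$. Apply \eqref{amb} on $B$ to $\phi(v_n-a_n^j)$ and to the quasiconvex
function $(\xi|b)\mapsto f(\xi)$, which lies below $W$. We obtain
$\int_Bf(\nabla v)\le\liminf_n\int_{\om_j\times I}W(\nabla_nv_n)$. Let
$k\to\infty$ and sum over $j$.
\end{proof}

\section{Transfer of jump sets and a $\Gamma$-convergence result}

In this section $t$ is fixed and omitted.

\begin{thm}\label{transfer}
Let $\G_n\to\theta$ and $v\in GSBV^p(\om)$. There are admissible $v_n$,
converging to $v$ in measure, such that
\[
\limsup_n\Wc_n(v_n)\le\Wc(v),\qquad
\limsup_n\Sc_n(J(v_n-g_n)\setminus\G_n)\le\int_{J(v-g)}(1-\theta)\,d\Hc^1 .
\]
\end{thm}

\begin{coro}\label{static}
Consider $\Wc_n(v)+\Sc_n(J(v-g_n))$ on admissible deformations and
$\Wc(v)+\Hc^1(J(v-g))$ on $GSBV^p(\om)$, both extended by $+\infty$. The former
functionals $\Gamma$-converge to the latter with respect to convergence in
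measure.
\end{coro}

\begin{proof}
The upper bound is Theorem \ref{transfer} with $\G_n=\emptyset$. For the lower
bound, let $v_n\to v$ with bounded energy. By \eqref{slice}, $v$ is independent
of $x_3$. Apply Proposition \ref{helly} and Lemmas \ref{compact} and \ref{lsc}
with $\G_n=J(v_n-g_n)$.
\end{proof}

The proof of Theorem \ref{transfer} starts from an approximation by shifted
grids, in the manner of \cite{C}.

\begin{lemma}\label{grid}
Let $z\in GSBV^p(\om)$, let $U\subset\R^2$ be open, and let $\eta>0$. There is a
piecewise affine $\widetilde z$ with compact support in $\om$ such that
\begin{gather*}
\int_\om\min\{1,|\widetilde z-z|\}+\|\nabla\widetilde z-\nabla z\|_p\le\eta,\qquad
\Hc^1(S(\widetilde z)\setminus U)\le C_0\Hc^1(J(z)\setminus U)+\eta,
\end{gather*}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Extend $z$ by zero. By truncation we may assume that $z$ is bounded. Compose it
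with $\mathrm{id}+\delta X$, where $X$ is a smooth compactly supported field,
uniformly transversal to $\partial\om$ and pointing outwards. The support becomes
compact in $\om$. As $\delta\to0$ the function and its gradient converge in
$L^p$. Since $U$ is open, the length of the jump set outside $U$ has upper limit
at most $\Hc^1(J(z)\setminus U)$. So we may assume that $z$ has compact support
in $\om$.

Cut each square of the grid $a+h\mathbb Z^2$ into two triangles. Call a triangle
bad if one of its sides meets $S(z)$. Let $z_{h,a}$ be zero on bad triangles and
the affine interpolant of $z$ on the others. For a.e.\ $a$, the partial
derivatives of $z_{h,a}$ on a good triangle are the means of those of $z$ along
its two short sides.

Now average over $a\in(0,h)^2$. By Jensen's inequality and the continuity of
translations, the mean of
$\int_{\rm good}(|z_{h,a}-z|+|\nabla z_{h,a}-\nabla z|^p)$ tends to zero with
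$h$. The mean number of grid edges meeting a rectifiable set $M$ is at most
$C\Hc^1(M)/h$. So the bad triangles have mean total area $O(h)$. Those that meet
$\R^2\setminus U$ have mean total perimeter at most
$C\Hc^1(S(z)\cap\{\mathrm{dist}(\cdot,\R^2\setminus U)\le2h\})$. Take $h$ small,
and choose $a$ so that each of these three quantities is at most four times its
mean.
\end{proof}

\subsection{A surface with flaps}

Fix a small $\eta>0$. Constants $C$ do not depend on $\eta$, and $o_\eta(1)$
tends to zero with $\eta$. By a diagonal argument it suffices to prove Theorem
\ref{transfer} for large $n$ and up to errors $o_\eta(1)$.

In case (A), put $\psi=\mathrm{id}$ and $z=v-g$. Choose a continuous piecewise
affine $\ell$ within $\eta$, in $W^{1,p}(\R^2)$, of a fixed extension of $g$. In
case (B), put $\ell(x_\alpha)=(x_\alpha,0)$ and $z=\psi^{-1}\circ v-\ell$. In
both cases $M:=J(z)=J(v-g)$.

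\medskip\noindent{\bf Step 1: covering the jump set.}
For $x\in M$ let $R=R(x,\nu_M,r,\eta r)$ and $B=\overline B_{(1+3\eta)r}(x)$. At
a.e.\ $x\in M$, for all small $r$,
\[
\Hc^1(M\cap R)\ge r,\qquad\Hc^1(M\cap B\setminus R)\le7\eta r,\qquad
\int_{M\cap R}(1-\theta)\,d\Hc^1\ge2r(1-\theta(x)-\eta).
\]
Also $\limsup_nm_n(R)\le2r(1-\theta(x)+\eta)$ for arbitrarily small $r$. The
Vitali--Besicovitch theorem gives finitely many such rectangles $R_i$, with
$r_i\le\eta$ and disjoint discs $B_i$, and separators $A_n^i$, such that
\begin{equation}\label{cover}
\begin{gathered}
\sum_ir_i\le C,\qquad\Hc^1\Big(M\setminus\bigcup_iR_i\Big)\le C\eta,\\
\limsup_n\sum_i\Sc_n(\partial^*A_n^i\setminus\G_n)\le\int_M(1-\theta)\,d\Hc^1+C\eta .
\end{gathered}
\end{equation}
Put $h_i=\eta r_i$. We may arrange that either $B_i\subset\om$, or $R_i$ is a
\emph{boundary rectangle}. The latter means that its center is on $\partial\om$,
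that $\nu_i$ is the outer normal, and that
$\partial\om\cap B_i\subset\{|\tau|<h_i/2\}$, with $\om$ below.

Near a boundary rectangle, $\om$ is a Lipschitz subgraph in a direction $d$ with
$d\cdot\nu_i\ge c(\om)>0$. Take a point of $R_i\setminus\overline\om$ at
distance more than $3h_i/c(\om)$ from the short sides. Moving along $d$ joins it
to $\{\tau>h_i\}$ inside $\{|s|<r_i\}\setminus\overline\om$, where $A_n^i$ has no
boundary. Hence
\begin{equation}\label{outside}
\big(R_i\setminus(\overline\om\cup N_0)\big)\times I\subset A_n^i\quad\text{a.e.},
\end{equation}
where $N_0$ is a finite union of closed discs, independent of $n$, whose radii
sum to at most $C\eta$. We shall repeatedly use that
$\Hc^1(\partial\om\cap B_r(x))\le Cr$.

\medskip\noindent{\bf Step 2: the surface.}
Take a large closed square containing $\overline\om$ and the $B_i$ in its
interior, and remove the $R_i$ from it. We call the result the base. For each
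$i$, take two copies $R_i^\pm$ of $\overline R_i$, called flaps. Glue $R_i^\pm$
to the base along the side $\{\tau=\pm h_i\}$. This gives a compact polyhedral
surface $\Sigma$ with a projection $\pi:\Sigma\to\R^2$. Derivatives, lengths and
areas on $\Sigma$ are computed through $\pi$. Let $\Sigma_\om$ be the union of the
flaps and of the part of the base in $\om$. Define $\sigma_n:\Om\to\Sigma_\om$ by
\[
\sigma_n(x)=\begin{cases}
x_\alpha\text{ in the base}&\text{if }x_\alpha\notin\bigcup_iR_i,\\
\text{the copy of $x_\alpha$ in }R_i^+&\text{if }x_\alpha\in R_i,\ x\in A_n^i,\\
\text{the copy of $x_\alpha$ in }R_i^-&\text{if }x_\alpha\in R_i,\ x\notin A_n^i.
\end{cases}
\]
Let $L\subset\Sigma$ consist of the points over $\partial\om$ that lie in the
base or in the upper flaps.

Apply Lemma \ref{grid} to $z$ and $U=\bigcup_iR_i$. Put $\widehat z=\widetilde z$
on the base and $\widehat z(s,\tau)=\widetilde z(s,\pm2h_i-\tau)$ on $R_i^\pm$.
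Then $\widehat z$ vanishes near $L$. It is continuous on
$\Sigma'=\Sigma\setminus\pi^{-1}(Z)$, where $Z$ is a finite union of closed
segments that contains the short sides of the $R_i$ and has $\Hc^1(Z)\le C\eta$.

Set $y=\ell\circ\pi+\lambda\widehat z$, where $|\lambda-1|\le\eta$ is chosen so
that all values of $\nabla y$ lie in $O$. This is possible in case (B): on each
piece, the upper $2\times2$ minor of $\nabla y$ is a polynomial in $\lambda$
equal to $1$ at $\lambda=0$. The reflected rectangles lie in $\bigcup_iB_i$,
which has area at most $C\eta$. By the growth and continuity of $f$,
\[
\int_{\Sigma_\om}f(\nabla\psi(y)\nabla y)\le\Wc(v)+o_\eta(1).
\]

The following property comes from the definition of $\sigma_n$ and from
\eqref{outside}.
\begin{itemize}
\item[($*$)] Let $Y$ be locally Lipschitz on $\pi^{-1}(U')\times I$, where $U'$
is open and misses $Z$. Over $U'$, the map $x\mapsto Y(\sigma_n(x),x_3)$ jumps
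only on $\bigcup_i\partial^*A_n^i$. At a.e.\ point of
$((\partial\om\cap U')\setminus N_0)\times I$ outside $\bigcup_i\partial^*A_n^i$,
its trace is the corresponding value of $Y$ on $L\times I$.
\end{itemize}

\noindent{\bf Step 3: relaxation.}
Cover $\Sigma$ by finitely many small closed triangles with disjoint interiors.
Each lies in the base or in one flap, and $y$ is affine inside each. Call a
triangle \emph{clamped} if it meets $L$, and let $\Sigma_c$ be the union of the
clamped triangles. If the triangles are small enough, $\Sigma_c$ has arbitrarily
small area and misses the lower flaps, and $y=\ell\circ\pi$ on it. On $\Sigma_c$
put $b=0$ in case (A) and $b=e_3$ in case (B).

In any other triangle $\Delta$, let $G_\Delta$ be one value of $\nabla\psi(y)$.
Lemma \ref{relax}(ii), applied to $G_\Delta\nabla y$, gives
$(\varphi,b_\Delta)$. Replace $y$ by $y+G_\Delta^{-1}\varphi$, put
$b=G_\Delta^{-1}b_\Delta$, and subdivide $\Delta$ accordingly. If the triangles
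and the $\varphi$ are small, $\nabla\psi(y)G_\Delta^{-1}$ is uniformly close to
$\Id$. Using \eqref{kirch} in case (B), we obtain
\begin{equation}\label{bulk}
\int_{\Sigma_\om}W\big(\nabla\psi(y)(\nabla y|b)\big)\le\Wc(v)+o_\eta(1).
\end{equation}
In case (B), $\det(\nabla y|b)>0$ on every triangle. On $\om\setminus\bigcup_iR_i$
the map $\psi\circ y$ is within $o_\eta(1)$ of $v$ in measure. The later changes
are small in measure, so we only track the energies.

\subsection{Standard growth}

Assume (A). Multiply $b$ by smooth cut-off functions with compact support inside
the triangles, equal to $1$ on sets so large that \eqref{bulk} persists. Put
$w_n(x)=y(\sigma_n(x))+\e_nx_3b(\sigma_n(x))$. Since $W\ge0$, \eqref{bulk} gives
$\limsup_n\Wc_n(w_n)\le\Wc(v)+o_\eta(1)$. By ($*$),
\[
J(w_n-\ell)\subset\bigcup_i\partial^*A_n^i\cup\big((Z\cup(\partial\om\cap N_0))\times I\big).
\]
Choose $\widetilde H\in C_c^\infty(\Om;\R^3)$ with $\|\widetilde H-H\|_p\le\eta$,
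and put
\[
v_n=w_n+g_n-\ell-\e_n\int_0^{x_3}\widetilde H(x_\alpha,s)\,ds .
\]
Then $J(v_n-g_n)=J(w_n-\ell)$ and
$\limsup_n\|\nabla_nv_n-\nabla_nw_n\|_p\le2\eta$. The bound on $\partial W$ and
\eqref{cover} prove Theorem \ref{transfer} in case (A).

\subsection{Non-interpenetration}

Assume (B).

\medskip\noindent{\bf Step 4: general position.}
We perturb $y$ outside $\Sigma_c$, and subdivide the triangles, so that:
\begin{itemize}
\item[(G1)] the images of two distinct triangles meet in a set of zero area;
\item[(G2)] $\Hc^1$-a.e.\ point of $L\cap\Sigma'$ is the only preimage in
$\Sigma'$ of its image.
\end{itemize}
The perturbations are continuous, piecewise affine and arbitrarily small in
$W^{1,\infty}$. They therefore preserve \eqref{bulk} and $\det(\nabla y|b)>0$.

Treat the unclamped triangles one at a time. Divide each into three at its
barycenter. Move the image of the barycenter slightly, so that it avoids the
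image plane of that triangle, the plane $\R^2\times\{0\}$, and the image planes
of all triangles produced earlier. In the end, the unclamped triangles are mapped
into distinct planes, all different from $\R^2\times\{0\}$. The clamped ones have
images in $\R^2\times\{0\}$ with disjoint interiors. So (G1) holds.

Next let $\chi\ge0$ be a continuous piecewise affine function on $\Sigma$ with
zero set $\Sigma_c$. Replace $y$ by $y+\chi a$ with $a\in\R^3$ small, and
subdivide. Property (G1) persists: distinct planes stay distinct, and $y+\chi a$
is injective on each former triangle. For fixed $c\in\R^3$, the vectors $a$ with
$c\in(y+\chi a)(\Sigma'\setminus\Sigma_c)$ lie in the image of a surface under
the locally Lipschitz map $(c-y)/\chi$. They form a Lebesgue null set. By
Fubini's theorem, for a.e.\ $a$,
\[
\Hc^1\big(\ell(\partial\om)\cap(y+\chi a)(\Sigma'\setminus\Sigma_c)\big)=0 .
\]
Each point of $\partial\om\setminus Z$ has only one point of $\Sigma_c$ above it,
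so (G2) follows.

\medskip\noindent{\bf Step 5: the multiple points.}
Let $y_\Delta$ be the affine map equal to $y$ inside $\Delta$. Every value taken
twice on $\Sigma'$ lies in
$\Xi=\bigcup_{\Delta\ne\Delta'}y_\Delta(\Delta)\cap y_{\Delta'}(\Delta')$. By
(G1), $\Xi$ is a finite union of segments and points.

Remove a finite set $\Xi_0$ so that $\Xi\setminus\Xi_0$ is a finite disjoint
union of open segments $\zeta$ with the following property. For each $\Delta$,
the set $\Delta\cap y_\Delta^{-1}(\zeta)$ is empty or is an open segment mapped
onto $\zeta$. That segment contains no vertex of any triangle, lies either inside
$\Delta$ or on a side, and lies either in $\Sigma'$ or in its complement. If two
such segments over $\zeta$ meet in $\Sigma'$, they lie on a common side and
coincide.

Hence $\Sigma'\cap y^{-1}(\zeta)$ is a disjoint union of segments
$\zeta_1,\dots,\zeta_k$, where $k$ depends on $\zeta$. Discard the $\zeta$ with
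$k\le1$. Parametrize the $\zeta_j$ affinely by $(0,1)$ so that $y(\zeta_j(s))$ is
independent of $j$. By (G2),
\begin{equation}\label{null}
\Hc^1(L\cap\zeta_j)=0 .
\end{equation}

Choose a finite union $N$ of open discs whose radii sum to at most $C\eta$. We
require it to contain $Z$, $N_0$, and the projections of all vertices and of the
finite sets $\Delta\cap y_\Delta^{-1}(\Xi_0)$. Put
$D=\Sigma\setminus\pi^{-1}(N)$, a compact set. The endpoints of the $\zeta_j$ lie
over $N$. So there is $\delta>0$ such that $\zeta_j(s)\in D$ implies
$s\in[2\delta,1-2\delta]$.

\medskip\noindent{\bf Step 6: a transversal field.}
Let $\Sigma''$ be $\Sigma'$ without the vertices. It is locally a flat disc or
half-disc, and each of its points lies in one or two triangles. Let $n_\Delta$ be
the unit vector along $\partial_1y_\Delta\times\partial_2y_\Delta$. If $\Delta$
and $\Delta'$ meet in $\Sigma''$, then $n_\Delta\ne-n_{\Delta'}$. Otherwise $y$
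would fold one onto the other, against (G1). So $(n_\Delta+n_{\Delta'})/2$ has a
positive scalar product with both normals. A partition of unity gives a smooth
field $b_*$ on $\Sigma''$ with $b_*\cdot n_\Delta>0$ on $\Delta\cap\Sigma''$ for
all $\Delta$, and with $b_*=e_3$ on $L\cap\Sigma''$.

Replace $b$ by $\chi'b+(1-\chi')b_*$, where $\chi'$ is a smooth cut-off supported
inside the triangles. On $D$, the matrices $(\nabla y|b)$ stay in a compact subset
of $\{\det>0\}$ that does not depend on $\chi'$. Taking $\chi'=1$ on a large
enough set, we keep \eqref{bulk} with $\Sigma_\om\cap D$ in place of $\Sigma_\om$.
Now $b$ is smooth, and $b=e_3$ on $L\cap D$.

The map $Y(x,s)=y(x)+sb(x)$ is injective near $(x_0,0)$ for every $x_0\in D$.
Indeed, near that point $(x,s)\mapsto y(x)+sb(x_0)$ has at most two affine
pieces, which meet along a plane and have positive determinants. It is therefore
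bi-Lipschitz. The remainder $s(b(x)-b(x_0))$ has an arbitrarily small Lipschitz
constant near $(x_0,0)$.

\medskip\noindent{\bf Step 7: staggered cavities.}
Fix $\rho\in(0,\frac12)$ so that $\rho$ times the total length of all the
$\zeta_j$ is at most $\eta$. Let $q$ be a large integer. On $\zeta_j$, whose
length we denote by $|\zeta_j|$, consider the open discs in $\Sigma$ with
\[
\text{radius }r=\frac{|\zeta_j|}{2q}\quad\text{and centers }\zeta_j(s),\qquad
s\in[\delta,1-\delta],\quad qs\in\mathbb Z+\frac jk .
\]
They are half-discs if $\zeta_j$ lies on the boundary of $\Sigma$. We call them
cells. The sets $\zeta_j([\delta,1-\delta])$ are disjoint compact subsets of
$\Sigma''$, so for large $q$ all cells are flat and disjoint. Their total area is
$O(1/q)$. By \eqref{null}, the length of the part of $L$ in the closed cells
tends to zero as $q\to\infty$.

In each cell, call the concentric open disc of radius $\rho r$ the core, and the
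one of radius $(1-\frac1{2k})r$ the cavity. Let $\Phi$ be the radial map, affine
and increasing in the radius, from the cell minus the core onto the cell minus
the cavity. Outside the cells let $\Phi$ be the identity. The values of
$\nabla\Phi$ lie in a compact subset of $\{\det>0\}$ that does not depend on $q$.

Let $D^*$ be $D$ without the cavities. \emph{The map $y$ is injective on $D^*$.}
To see this, note that two points of $D$ with the same image have the form
$\zeta_j(s)$ and $\zeta_{j'}(s)$, with $s\in[2\delta,1-2\delta]$. If $q>1/\delta$
and $\zeta_j(s)$ lies in no cavity, then
\[
\mathrm{dist}\Big(qs-\frac12,\ \mathbb Z+\frac jk\Big)\le\frac1{4k}.
\]
This holds for at most one $j\in\{1,\dots,k\}$. Since $D^*$ is compact, Step 6
now shows that $Y$ is injective on $D^*\times[-s_0,s_0]$ for some $s_0>0$.

\medskip\noindent{\bf Step 8: conclusion.}
Let $N'$ be the union of the discs of $N$ with doubled radii and of the planar
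discs under the cores. Its radii sum to at most $C\eta$. Since $\Phi$ moves
points by $O(1/q)$, for large $q$ it maps $\Sigma\setminus\pi^{-1}(N')$
injectively into $D^*$. Define $v_n=\psi\circ y_n$, where
\[
y_n(x)=\begin{cases}
Y\big(\Phi(\sigma_n(x)),\e_nx_3\big)&\text{if }x_\alpha\notin N',\\
(x_\alpha,\ \e_nx_3+2+\sup|y|)&\text{if }x_\alpha\in N'.
\end{cases}
\]
For large $n$ the two ranges are disjoint and $v_n$ is injective. It belongs to
$SBV^p(\Om)$.

Over $N'$ the bulk energy is at most $C|N'|$. Elsewhere, up to a uniform error
$O(\e_n)$, the matrix $\nabla_ny_n(x)$ is the value at $\sigma_n(x)$ of
\[
\big((\nabla y\circ\Phi)\nabla\Phi\ \big|\ b\circ\Phi\big).
\]
These matrices lie in a compact subset of $\{\det>0\}$ independent of $q$. So
$v_n$ is admissible for large $n$, and the cells contribute $O(1/q)$ to
$\limsup_n\Wc_n(v_n)$. Outside the cells we use \eqref{bulk}. For a fixed large
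$q$ we obtain $\limsup_n\Wc_n(v_n)\le\Wc(v)+o_\eta(1)$.

On $L\cap D$ we have $Y(x,s)=(\pi(x),s)$. By ($*$), the set $J(v_n-g_n)$ lies in
the union of the $\partial^*A_n^i$ and of the vertical cylinder over
\[
\partial N'\ \cup\ (\partial\om\cap N')\ \cup\ \pi(L\cap\text{closed cells}).
\]
This planar set has length at most $C\eta$ when $q$ is large. Together with
\eqref{cover}, this proves Theorem \ref{transfer}.\qed

\section{Convergence of the quasistatic evolution}

\subsection{Energy estimates and compactness}

We transport deformations between two times by
\[
\text{(A)}\quad\Tc^n_{s,t}v=v+g_n(t)-g_n(s),\qquad\qquad
\text{(B)}\quad\Tc^n_{s,t}v=\psi_t\circ\psi_s^{-1}\circ v .
\]
This preserves admissibility, and $J(\Tc^n_{s,t}v-g_n(t))=J(v-g_n(s))$. For $v$
of finite energy, the hypotheses on $W$ give
\begin{equation}\label{transport}
\Wc_n(\Tc^n_{s,t}v)-\Wc_n(v)=\int_s^t\Pc_n(r,\Tc^n_{s,r}v)\,dr,\qquad
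|\Pc_n(t,v)|\le c_n(t)(1+\Wc_n(v)).
\end{equation}
Here $c_n(t)=C\|\nabla_n\dot g_n(t)\|_p$ in case (A) and $c_n=C$ in case (B).
After passing to a subsequence, $c_n\le c$ for some $c\in L^1(0,T)$. In case (A)
we may also assume that $\dot g_n(t)$ and $\nabla_n\dot g_n(t)$ converge in $L^p$
for a.e.\ $t$. Enlarging $c$, the analogue of \eqref{transport} holds for $\Wc$,
$\Pc$, $c$ and the transport $\Tc_{s,t}$ defined with $g$ or $\psi$.

Let $(u_n,\G_n)$ be an asymptotic evolution. Testing (E2) with $g_n(t)$ gives
$\Wc_n(u_n(t))\le C$. Hence $|P_n|\le Cc$, and (E3) gives $\Sc_n(\G_n(T))\le C$.
By Proposition \ref{helly}, along a subsequence, $\G_n(t)\to\theta_t$ for every
$t$, with $\theta_t$ increasing in $t$. Put
\[
\gamma(t)=\{\theta_t=1\},\qquad\kappa=1-\theta_0,\qquad
\overline P=\limsup_nP_n\in L^1(0,T).
\]
By Lemma \ref{compact}, every subsequence of $(u_n(t))$ has a cluster point, and
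every cluster point $u$ satisfies $J(u-g(t))\subset\gamma(t)$.

\subsection{Minimality and convergence of the power}

Define
\[
e(t)=\inf_{v\in GSBV^p(\om)}\Big\{\Wc(v)+\int_{J(v-g(t))}(1-\theta_t)\,d\Hc^1\Big\}.
\]

\begin{lemma}\label{min}
For every $t$, $\Wc_n(u_n(t))\to e(t)$, and $\Wc(u)=e(t)$ for every cluster point
$u$ of $(u_n(t))$.
\end{lemma}

\begin{proof}
Theorem \ref{transfer} and (E2) give $\limsup_n\Wc_n(u_n(t))\le e(t)$. If
$u_n(t)\tto u$ along a subsequence, then along it
$e(t)\le\Wc(u)\le\liminf_n\Wc_n(u_n(t))$, by Lemmas \ref{compact} and \ref{lsc}.
Every subsequence contains such a subsequence.
\end{proof}

\begin{lemma}\label{power}
For a.e.\ $t$, we have $P_n(t)\to\Pc(t,u)$ along every subsequence for which
$u_n(t)\tto u$.
\end{lemma}

\begin{proof}
Write $u_n=u_n(t)$. Put $w_n=\dot g_n(t)$ and $w=\dot g(t)$ in case (A). Put
$w_n=V_t(u_n)$ and $w=1_{\om_0}V_t(u)$ in case (B). In both cases
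$u_n+hw_n\tto u+hw\in GSBV^p(\om)$; in case (B) this uses that $V_t$ has compact
support. Moreover, uniformly in $n$,
\[
\Wc_n(u_n+hw_n)=\Wc_n(u_n)+hP_n(t)+o(h)\qquad\text{as }h\to0 .
\]
In case (B) this is \eqref{kirch}. In case (A), use the uniform continuity of
$\partial W$ on bounded sets where $|\nabla_nu_n|+|\nabla_nw_n|\le k$. The
remaining set has measure $O(k^{-p})$. There use H\"older's inequality and the
equi-integrability of $|\nabla_nw_n|^p$.

Let $P_*$ be a limit point of $P_n(t)$ along the subsequence. Lemmas \ref{lsc}
and \ref{min} give $\Wc(u+hw)\le\Wc(u)+hP_*+o(h)$ for both signs of $h$. So $P_*$
is the derivative of $h\mapsto\Wc(u+hw)$ at $0$. In case (A) this is $\Pc(t,u)$.

In case (B) it is $\int_{\om_0}K_0(\nabla u):(\nabla V_t)(u)$. By Lemma
\ref{compact}, the map $v_h=u+h1_{\om\setminus\om_0}V_t(u)$ satisfies
$J(v_h-g(t))\subset\gamma(t)$. So $\Wc(v_h)\ge\Wc(u)$ by Lemma \ref{min}.
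Differentiating at $h=0$ shows that the integral over $\om\setminus\om_0$
vanishes, and again $P_*=\Pc(t,u)$.
\end{proof}

\subsection{Energy conservation}

Put $\mathcal D(t)=\int_{\gamma(t)}\kappa\,d\Hc^1$ and $\Ec=e+\mathcal D$. Since
$\kappa=0$ on $\gamma(0)$, we have $\mathcal D(0)=0$.

\begin{lemma}\label{lower}
For every $t$, $\Ec(t)\ge e(0)+\int_0^t\overline P\,ds$.
\end{lemma}

\begin{proof}
Let $s<t$, and let $u$ be a cluster point of $(u_n(t))$. Test $e(s)$ with
$\Tc_{t,s}u$. We have $1-\theta_s\le\kappa$, and $1-\theta_s=0$ on $\gamma(s)$.
Hence $e(s)\le\Wc(\Tc_{t,s}u)+\mathcal D(t)-\mathcal D(s)$. By \eqref{transport}
and Gronwall's lemma,
\begin{equation}\label{incr}
\Ec(t)-\Ec(s)\ge\Wc(u)-\Wc(\Tc_{t,s}u)\ge-C\int_s^tc .
\end{equation}
So $\Ec(t)+C\int_0^tc$ is nondecreasing. Therefore $\Ec$ is differentiable a.e.,
and $\Ec(t)-\Ec(0)\ge\int_0^t\Ec'$.

Let $t$ be a time at which $\Ec$ and $g$ are differentiable and Lemma \ref{power}
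holds. Choose $u$ along a subsequence realizing $\overline P(t)$. Divide the
first inequality in \eqref{incr} by $t-s$ and let $s\uparrow t$. This gives
$\Ec'(t)\ge\Pc(t,u)=\overline P(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mathcal D_n(t)=\Sc_n(\G_n(t)\setminus\G_n(0))$. We use in turn Lemma
\ref{lower}, the monotonicity of $\theta_t$, Proposition \ref{helly}(i), (E3)
with Lemma \ref{min}, and Fatou's lemma:
\begin{align*}
e(0)+\int_0^t\overline P&\le e(t)+\mathcal D(t)\le e(t)+\int(\theta_t-\theta_0)\,d\Hc^1
\le e(t)+\liminf_n\mathcal D_n(t)\\
&\le e(t)+\limsup_n\mathcal D_n(t)\le e(0)+\limsup_n\int_0^tP_n\le e(0)+\int_0^t\overline P .
\end{align*}
All these inequalities are equalities. The second one gives $\theta_t=\theta_0$
outside $\gamma(t)$, which is (a). Thus $1-\theta_t=\kappa$ outside $\gamma(t)$,
and Lemma \ref{min} is the minimality condition (ii). We also obtain
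$\mathcal D_n(t)\to\mathcal D(t)$.

Now (E3) gives $\int_0^TP_n\to\int_0^T\overline P$. Since
$(P_n-\overline P)^+\to0$ in $L^1$ by dominated convergence, it follows that
$P_n\to\overline P$ in $L^1$. Take a last subsequence, along which this holds
a.e. By Lemma \ref{power}, for a.e.\ $t$ we then have
$\overline P(t)=\Pc(t,u(t))$ for every cluster point $u(t)$. This proves the
energy balance (iii), and hence (b) and (c).

Finally assume \eqref{init}. Use Proposition \ref{helly}(i)--(ii), and Theorem
\ref{transfer} with empty cracks. For every $v\in GSBV^p(\om)$,
\begin{align*}
\Wc(u(0))+\Hc^1(J(u(0)-g(0)))&\le e(0)+\int\theta_0\,d\Hc^1\le e(0)+\liminf_n\Sc_n(\G_n(0))\\
&\le e(0)+\limsup_n\Sc_n(\G_n(0))\le\Wc(v)+\Hc^1(J(v-g(0))).
\end{align*}
So $u(0)$ is a minimizer. For $v=u(0)$ all terms are equal. Hence $\theta_0$ is
the characteristic function of $J(u(0)-g(0))$, and
$\Sc_n(\G_n(0))\to\Hc^1(\gamma(0))$. With (c), this proves (d).
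\end{proof}

\begin{rmk}\label{compare}
Under \eqref{init}, $\gamma(t)$ is also the limit of $\G_n(t)$ in the sense of
\cite[Definition 4.1]{B}, along a further subsequence. Indeed,
\cite[Proposition 4.3 and Remark 4.2]{B} provide increasing limits
$\widetilde\gamma(t)$ in that sense, with
$\Hc^1(\widetilde\gamma(t))\le\lim_n\Sc_n(\G_n(t))=\Hc^1(\gamma(t))$. The
functions \eqref{test} are test functions for that convergence, so
$J(u(t)-g(t))\subset\widetilde\gamma(t)$. In particular
$\gamma(0)\subset\widetilde\gamma(0)$. The proof of Lemma \ref{lower} applies
with $\gamma\cap\widetilde\gamma$ in place of $\gamma$. Comparison with the energy
balance gives $\gamma(t)\subset\widetilde\gamma(t)$, and the two sets are equal.
\end{rmk}

\subsection{Time discretization and preexisting cracks}

\begin{prop}\label{scheme}
Let $\G_n^{-1}$ be any cracks with $\sup_n\Sc_n(\G_n^{-1})<\infty$, and let
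$t_i=iT/n$. For $i=0,\dots,n$, choose an admissible $u_n^i$ that minimizes
$\Wc_n(v)+\Sc_n(J(v-g_n(t_i))\setminus\G_n^{i-1})$ among admissible $v$ up to an
error $n^{-2}$. Put $\G_n^i=\G_n^{i-1}\cup J(u_n^i-g_n(t_i))$. Then
\[
u_n(t)=\Tc^n_{t_i,t}u_n^i,\qquad\G_n(t)=\G_n^i\qquad\text{for }t\in[t_i,t_{i+1})\cap[0,T]
\]
defines an asymptotic evolution made of admissible deformations.
\end{prop}

\begin{proof}
Testing with $g_n(t_i)$ bounds $\Wc_n(u_n^i)$ and $\Sc_n(\G_n^0)$, and (E1)
follows. Condition (E2) holds at $t_i$ with error $n^{-2}$. The $c_n$ are
equi-integrable. By \eqref{transport} and Gronwall's lemma, transport within one
time step multiplies $1+\Wc_n$ by a factor that tends to $1$ uniformly. This gives
(E2) at all times. Testing step $i+1$ with $\Tc^n_{t_i,t_{i+1}}u_n^i$ gives
\[
\Wc_n(u_n^{i+1})+\Sc_n(\G_n^{i+1}\setminus\G_n^i)\le\Wc_n(u_n^i)+\int_{t_i}^{t_{i+1}}P_n+n^{-2}.
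\]
Summing, and using \eqref{transport} on the last partial step, gives (E3).
\end{proof}

\begin{rmk}[Every density occurs]\label{all}
Let $\theta$ be a crack density. Cut $\{\theta>0\}$ into countably many sets of
finite length, and cut each of these into pieces of diameter at most $1/n$. From
each piece $B$ keep a subset of length $\int_B\theta\,d\Hc^1$. The union
$\gamma_n$ of these subsets satisfies
$\Hc^1(\gamma_n\cap B')\to\int_{B'}\theta\,d\Hc^1$ for every Borel set $B'$.

Let $\theta'$ be the limit of a subsequence of $\gamma_n\times I$. Use
$\partial\om$, and $C^1$ arcs covering $\om\cap\{\theta>0\}$, to bound separators.
This gives $\theta'\ge\theta$. Proposition \ref{helly} gives
$\int\theta'\le\int\theta$, so $\theta'=\theta$. If the film is initially
unstressed, that is, $W(\nabla_ng_n(0))=\min W$, then Proposition \ref{scheme}
can be started with $u_n^0=g_n(0)$ and $\G_n^0=\gamma_n\times I$. It gives an
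evolution with $\theta_0=\theta$.
\end{rmk}

\begin{rmk}[Unit toughness fails]\label{counter}
Take $\om=(0,1)^2$, $W(F)=|F|^2$ and $g_n(t,x)=tx_1e_1$. Let $u_n(0)=0$ and
$\G_n(0)=\gamma_n\times I$, where $\gamma_n\subset\partial\om$ is as in Remark
\ref{all} with $\theta=\frac78$ on $\partial\om$. Consider any asymptotic
evolution with these data. Exact ones exist by \cite{DMFT2}, since truncating each
component provides the $L^\infty$ bound needed there.

In the sense of \cite{B}, the initial cracks converge to the empty set. Indeed,
the two traces of a test sequence on $\partial\om\times I$ converge strongly in
$L^1$ and agree off $\gamma_n\times I$. The characteristic function of that
complement converges weakly$^*$ to $\frac18$, so the limit traces agree.

Suppose that the limit $u(t)$ were part of a membrane evolution $(u,\gamma')$
with toughness $1$ and $\gamma'(0)=\emptyset$. Theorem \ref{main}(b), tested with
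$v=0$ and $v=g(t)$, gives $\Wc(u(t))\le\min\{\frac12,t^2\}$. At time $1$, almost
every horizontal slice either meets $\gamma'(1)$ or has Dirichlet energy at least
$1$. The energy balance would give
\[
1\le\Wc(u(1))+\Hc^1(\gamma'(1))=\int_0^1\!\!\int_\om2\,\partial_1u_1(t)\,dx_\alpha\,dt
\le\int_0^12\min\{2^{-1/2},t\}\,dt<1,
\]
a contradiction. So \cite[Theorem 2.1]{B} does not extend unchanged to preexisting
cracks, and the reduced toughness in Theorem \ref{main} is needed.
\end{rmk}

\end{document}
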